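\documentclass{amsart}

\usepackage{mathrsfs}
\usepackage{enumerate}

\theoremstyle{plain}
    \newtheorem{theorem}{Theorem}[section]
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
    \newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks[1]

\newcommand{\V}{\mathscr{V}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ox}{\otimes}
\newcommand{\cb}{\bar{c}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Set}{\mathbf{Set}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Quantum groupoids and the Hopf condition]{Quantum groupoids and the
Hopf condition in braided monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

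\begin{abstract}
We show that a quantum category in a braided monoidal category is a quantum
groupoid exactly when it is Hopf and has a dualizing section, and that these
sections classify its quantum groupoid structures. A section always exists
over a Frobenius object-of-objects, separable or not, and up to a twist this is
sharp among objects with duals. In particular, the converse of the theorem of
Pastro and Street holds. Every left and right Hopf algebroid over a noetherian
twisted Calabi--Yau algebra is shown to have an antipode.
\end{abstract}
\maketitle

\tableofcontents

%=========================================================================%
\section{Introduction}
%=========================================================================%

Quantum categories and quantum groupoids are due to Day and Street~\cite{DS}.
A quantum category in a braided monoidal category $\V$ has a comonoid $A$ of
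arrows, a comonoid $C$ of objects, and morphisms $s$, $t$, $\mu$, $\eta$ which
imitate source, target, composition, and identities. There are two ways of
asking that the arrows be invertible. The first, from~\cite{DS}, is to give
extra structure $(\upsilon,\nu,\theta)$ of a $*$-autonomous kind, in which
$\nu:A^\circ \to A$ serves as an antipode. The second, proposed by Chikhladze,
Lack, and Street~\cite{CLS} following Schauenburg~\cite{S1}, is to require
certain canonical morphisms to be invertible. We keep the name ``quantum
groupoid'' for the first notion and say ``Hopf'' for the two-sided form of the
second.

The case $\V = \Set$ suggests how the two are related. Write the composite of
$x$ followed by $y$ in a small category as $xy$. The Hopf condition says that
\[
    (x,y) \longmapsto (x,xy) \qquad \text{and} \qquad (x,y) \longmapsto (y,xy)
\]
are bijections from composable pairs to pairs with a common source and to
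pairs with a common target. It holds exactly for groupoids. Now choose an arrow
$\sigma(a)$ out of each object $a$ of a groupoid, in such a way that $t\sigma$
is a bijection. Then
\[
    \nu(x) = x^{-1}\,\sigma(s(x))
\]
is the antipode of a quantum groupoid structure. In $\Set$ we may always take
$\sigma = \eta$. In a general $\V$ we may not, since $\eta$ picks out a right
coideal of $A$ and $\sigma$ has to pick out a left one. We call such a
$\sigma$ a \emph{dualizing section}.

Pastro and Street~\cite[Thm.~7.1]{PS} proved that a weak bimonoid is a quantum
category with $C$ separable Frobenius, and that an invertible antipode makes it
a quantum groupoid. The published version of their paper also shows that all
quantum categories with $C$ separable Frobenius come from weak bimonoids. Here
we prove the converse of their statement on quantum groupoids, remove
separability, and find how far the Frobenius hypothesis can be relaxed.
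\begin{enumerate}
\item For arbitrary $C$, a quantum category is a quantum groupoid if and only
if it is Hopf and has a dualizing section. Its quantum groupoid structures
then correspond bijectively to its dualizing sections
(Theorem~\ref{thm-main}).
\item For $C$ with a dual, all Hopf quantum categories over $C$ are quantum
groupoids if and only if $C$ is twisted Frobenius. All Frobenius monoids have
this property (Theorem~\ref{thm-frob}).
\item A weak bimonoid is a quantum groupoid if and only if it has an
invertible antipode (Theorem~\ref{thm-weak}).
\item For $\V = \Vect^\op$, where quantum categories are bialgebroids, the two
notions agree over every noetherian rigid Gorenstein algebra. This covers
noetherian twisted Calabi--Yau algebras of any dimension, and needs no
flatness assumption (Theorem~\ref{thm-gor}). Among algebras which are finite
and projective over a central polynomial subalgebra, they agree over no
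others (Theorem~\ref{thm-sharp}).
\end{enumerate}
Outside the classes in (2) and (4) we do not characterize the
objects-of-objects over which the two notions agree. There (1) still gives a
criterion for each quantum category separately.

Several earlier results are close to these. For bialgebroids, B\"ohm and
Szlach\'anyi identified the structure of~\cite{DS} with a bijective
antipode~\cite[Thm.~4.7]{BS}. They showed that it amounts to the Hopf
condition together with a compatible right bialgebroid
structure~\cite[Prop.~4.2]{BS}, and B\"ohm~\cite{B} described how antipodes
are twisted into one another. The idea that a duality is governed by a
dualizing object is Barr's~\cite{Ba}. For a Hopf monad on a $*$-autonomous
category, Hasegawa and Lemay~\cite[Thm.~5.9]{HL} matched lifts of the duality
with algebra structures on that object. For Lie--Rinehart algebras, Kowalzig
and Posthuma~\cite[Prop.~3.11]{KP} tied antipodes to right module structures
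on the base. Result (1) is the counterpart of these for quantum categories.

Antipodes have been obtained from the Hopf condition for weak bialgebras by
Schauenburg~\cite{S2}, for weak bimonads by B\"ohm, Lack, and
Street~\cite{BLS}, and for comonads on naturally Frobenius map-monoidales by
B\"ohm and Lack~\cite{BL}. Allen~\cite{A} and Demirdilek~\cite{D} study
$*$-autonomy of finite-dimensional modules over Hopf algebroids, the latter
including symmetric Frobenius bases. Kr\"ahmer and Rovi~\cite{KR} showed, by an
infinite-dimensional example, that an antipode need not exist. Our
counterexamples are a braided form of Lu's bialgebroid $\End(R)$~\cite{L}, and
one of them has dimension nine. The model for (4) is the right action of
differential operators on top forms, and its proof uses Van den Bergh's
rigidity condition~\cite{V}.

The paper is arranged as follows.

In \S\ref{sec-qc} we fix notation and recall the definitions. Dualizing
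sections are introduced in \S\ref{sec-main}, where (1) is proved.

In \S\ref{sec-frob} we treat objects-of-objects with duals, and in
\S\ref{sec-weak} we specialize to weak bimonoids.

Bialgebroids over Gorenstein algebras are the subject of \S\ref{sec-gor}.

Three calculations with the braiding are postponed to Appendix~\ref{sec-app}.

%=========================================================================%
\section{Quantum categories and quantum groupoids}\label{sec-qc}
%=========================================================================%

Let $\V = (\V,\ox,I,c)$ be a braided monoidal category, written as if strict.
We assume that it has coreflexive equalizers and that each $X \ox -$ preserves
them. Such equalizers therefore stay monic after tensoring. Put
$\cb_{X,Y} = (c_{Y,X})^{-1}$.

For comonoids $X$ and $Y$, the comonoid $X^\circ$ has comultiplication
$c\delta$, and $X \ox Y$ has comultiplication
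$\delta_{X \ox Y} = (1 \ox c \ox 1)(\delta \ox \delta)$. The cotensor product
over $X$ is written $\ox_X$, and comodule morphisms are called
\emph{colinear}. If $(M,\lambda)$ is a left $X$-comodule and $W$ is an object,
the colinear morphisms $M \to X \ox W$ are the morphisms $(1 \ox f)\lambda$
with $f:M \to W$. Each is thus determined by its composite with
$\epsilon \ox 1$.

%=========================================================================%
\subsection{Quantum categories}
%=========================================================================%

We use the definitions of~\cite{DS} in the form given in~\cite[\S6]{PS}. Take
comonoid morphisms $s:A \to C^\circ$ and $t:A \to C$ with
$(t \ox s)\delta = c(s \ox t)\delta$. The coactions
\[
    \gamma_l = \cb(1 \ox s)\delta, \qquad \gamma_r = (1 \ox t)\delta
\]
make $A$ a $C$-bicomodule. Let $\iota:P = A \ox_C A \to A \ox A$ be the
equalizer of $\gamma_r \ox 1$ and $1 \ox \gamma_l$. There is a unique left
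$A \ox A$-coaction $\delta_l$ on $P$ for which $\iota$ is colinear.

A \emph{quantum category} $\mathbf{A}$ over $C$ consists of these data and
morphisms $\mu:P \to A$ and $\eta:C \to A$ subject to the following axioms.
\begin{itemize}
\item[(B1)] $(A,\mu,\eta)$ is a monoid in the category of $C$-bicomodules.
\item[(B2)] $(t \ox \epsilon \ox \mu)\delta_l =
(\epsilon \ox s \ox \mu)\delta_l$. This yields a unique
$\delta_r:P \to P \ox A$ with
$(\iota \ox 1)\delta_r = (1 \ox 1 \ox \mu)\delta_l$.
\item[(B3)] $\delta\mu = (\mu \ox 1)\delta_r$.
\item[(B4)] $\epsilon\mu = (\epsilon \ox \epsilon)\iota$.
\item[(B5)] $\epsilon\eta = \epsilon$.
\item[(B6)] $\delta\eta = (\eta s \ox 1)\delta\eta = (\eta t \ox 1)\delta\eta$.
\end{itemize}
With $\delta_l$ and $\delta_r$, the object $P$ is then a bicomodule. We write
\begin{gather*}
    p_1 = (1 \ox \epsilon)\iota, \qquad p_2 = (\epsilon \ox 1)\iota, \qquad
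    \epsilon_P = \epsilon\mu, \\
    \lambda_1 = (1 \ox \epsilon \ox 1)\delta_l, \qquad
    \lambda_2 = (\epsilon \ox 1 \ox 1)\delta_l, \\
    \kappa = (1 \ox 1 \ox \mu)\delta_l = (\iota \ox 1)\delta_r .
\end{gather*}
In $\Set$ we have $\kappa(x,y) = (x,y,xy)$. Applying counits to the equation
defining $P$, and to the colinearity of $\eta$ and $\mu$, gives
\begin{equation}\label{e1}
    tp_1 = sp_2, \qquad s\eta = t\eta = 1, \qquad s\mu = sp_1, \qquad
    t\mu = tp_2.
\end{equation}
Applying counits to the colinearity of $\iota$ and the coassociativity of
$\delta_l$ shows that the left $A$-coactions $\lambda_1$ and $\lambda_2$
satisfy
\begin{equation}\label{e2}
\begin{gathered}
    (1 \ox \iota)\lambda_1 = (\delta \ox 1)\iota, \qquad
    (1 \ox \iota)\lambda_2 = (c \ox 1)(1 \ox \delta)\iota, \\
    (1 \ox p_1)\lambda_1 = \delta p_1, \qquad
    (1 \ox \lambda_2)\lambda_1 = \delta_l.
\end{gathered}
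\end{equation}

%=========================================================================%
\subsection{The Hopf condition}
%=========================================================================%

For $f = s,t$, let $K_f \to A \ox A$ be the equalizer of
\begin{equation}\label{e3}
    (1 \ox f)\delta \ox 1 \qquad \text{and} \qquad 1 \ox (f \ox 1)\delta.
\end{equation}
So $K_s$ is a cotensor product of $A$ with itself over $C^\circ$, and $K_t$ is
one over $C$. Both are right $A$-comodules through the second factor. Define
\[
    \beta_i = (1 \ox \mu)\lambda_i = (p_i \ox 1)\delta_r : P \to A \ox A
    \qquad (i = 1,2).
\]
These morphisms are right $A$-colinear. By (B3) and~\eqref{e1},
\[
    (s \ox 1)\delta\mu = (sp_1 \ox 1)\delta_r = (s \ox \mu)\lambda_1,
\]
so coassociativity of $\lambda_1$ shows that $\beta_1$ factors through $K_s$.
In the same way $\beta_2$ factors through $K_t$.

\begin{definition}
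The quantum category $\mathbf{A}$ is \emph{Hopf} if the \emph{Galois
morphisms} $\beta_1:P \to K_s$ and $\beta_2:P \to K_t$ are invertible.
\end{definition}

%=========================================================================%
\subsection{Quantum groupoids}
%=========================================================================%

Given comonoid isomorphisms $\upsilon:C^{\circ\circ} \to C$ and
$\nu:A^\circ \to A$, let $P_l$ and $P_r$ be $P$ with the respective left
$A^{\ox 3}$-coactions
\[
    (1 \ox 1 \ox c_{P,A})(\delta_l \ox \nu)\delta_r
    \qquad \text{and} \qquad
    \cb_{A \ox A \ox P,A}(\delta_l \ox \nu^{-1})\delta_r.
\]
Put $\varsigma = (s \ox 1 \ox t)(1 \ox \gamma_l)\iota:P \to C^{\ox 3}$. A
\emph{quantum groupoid structure} on $\mathbf{A}$ consists of such $\upsilon$
and $\nu$ and a comodule isomorphism $\theta:P_l \to P_r$, with
\begin{itemize}
\item[(G1)] $s\nu = t$,
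\item[(G2)] $t\nu = \upsilon s$,
\item[(G3)] $\varsigma\theta = (1 \ox 1 \ox \upsilon)c_{C,C \ox C}\,\varsigma$.
\end{itemize}
We say that $\mathbf{A}$ is a quantum groupoid when it admits such a structure.

Let $v:A \to P$ be the morphism with $\iota v = (\eta \ox 1)\gamma_l$. The
left unit law in (B1) reads $\mu v = 1$. The next lemma is proved in
Appendix~\ref{sec-app}.

\begin{lemma}\label{lem-ids}
We have $\varsigma = (s \ox s \ox t)\kappa$, $p_1 v = \eta s$, and
$\beta_2 v = \delta$.
\end{lemma}

%=========================================================================%
\section{Dualizing sections classify quantum groupoids}\label{sec-main}
%=========================================================================%

\begin{definition}
A \emph{dualizing section} of a quantum category is a morphism
$\sigma:C \to A$ such that $s\sigma = 1$, the morphism $t\sigma$ is
invertible, and
\[
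    \delta\sigma = (1 \ox \sigma s)\delta\sigma.
\]
\end{definition}

Given $s\sigma = 1$, the last condition says only that $\delta\sigma$ factors
through $1 \ox \sigma$. This section is devoted to the following result.

\begin{theorem}\label{thm-main}
A quantum category is a quantum groupoid if and only if it is Hopf and has a
dualizing section. For a Hopf quantum category,
$(\upsilon,\nu,\theta) \mapsto \nu\eta$ is a bijection from quantum groupoid
structures to dualizing sections.
\end{theorem}

%=========================================================================%
\subsection{Four lemmas}
%=========================================================================%

The first two are proved in Appendix~\ref{sec-app}.

\begin{lemma}\label{lem-transport}
Let $\nu:A^\circ \to A$ be a comonoid isomorphism with $s\nu = t$. Then
$(1 \ox \nu^{-1})\iota$ induces an isomorphism $P \to K_t$, and
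$c(\nu \ox 1)\iota$ induces an isomorphism $P \to K_s$.
\end{lemma}

\begin{lemma}\label{lem-graph}
Let $M$ be a left $A \ox A$-comodule and $j:M \to A \ox A$ a colinear morphism
for which $q = (1 \ox \epsilon)j$ is invertible. Then
$f = (\epsilon \ox 1)jq^{-1}$ is a comonoid morphism $A^\circ \to A$, and
$jq^{-1} = (1 \ox f)\delta$.
\end{lemma}

The third is a cancellation law.

\begin{lemma}\label{lem-cancel}
Let $\mathbf{A}$ be Hopf and let $(M,\lambda)$ be a left $A$-comodule. Suppose
that $f_i:M \to A$ and $g_i:M \to P$ satisfy $(1 \ox f_i)\lambda = \iota g_i$
for $i = 1,2$. If $\mu g_1 = \mu g_2$, then $f_1 = f_2$.
\end{lemma}

\begin{proof}
By~\eqref{e2}, $g_i:(M,\lambda) \to (P,\lambda_1)$ is colinear. Hence
$\beta_1 g_i = (1 \ox \mu g_i)\lambda$. As $\beta_1$ is monic we get
$g_1 = g_2$, and $f_i = p_2 g_i$.
\end{proof}

The fourth reduces the conditions on $\theta$ to two equations.

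\begin{lemma}\label{lem-theta}
Let $\upsilon$ and $\nu$ be comonoid isomorphisms satisfying \textup{(G1)} and
\textup{(G2)}. For a morphism $\theta:P \to P$ the following are equivalent:
\begin{enumerate}[{\upshape (i)}]
\item $\theta:P_l \to P_r$ is colinear and satisfies \textup{(G3)};
\item $\kappa\theta = (1 \ox 1 \ox \nu)c_{A,A \ox A}(1 \ox 1 \ox \nu)\kappa$;
\item $\iota\theta = (1 \ox \nu)\beta_2$ and $\mu\theta = \nu p_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The colinear morphisms $P_l \to A^{\ox 3}$ and $P_r \to A^{\ox 3}$ determined
by $\epsilon_P$ are
\[
    j_l = (1 \ox 1 \ox \nu)\kappa \qquad \text{and} \qquad
    j_r = \cb_{A \ox A,A}(1 \ox 1 \ox \nu^{-1})\kappa.
\]
Condition (ii) says that $j_r\theta = j_l$.

Assume (i). Applying counits to (G3) gives $\epsilon_P\theta = \epsilon_P$, so
the colinear morphisms $j_r\theta$ and $j_l$ agree. This is (ii).

Assume (ii). Since $(\epsilon \ox 1 \ox 1)j_r = \iota$, the morphism
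$1 \ox j_r$ is monic, and so $\theta$ is colinear. By Lemma~\ref{lem-ids},
(G1), and (G2),
\[
    \varsigma\theta = c_{C,C \ox C}(t\nu \ox s \ox s\nu)\kappa
    = c_{C,C \ox C}(\upsilon \ox 1 \ox 1)\varsigma,
\]
which is (G3). So (i) holds. Applying $1 \ox 1 \ox \epsilon$ and
$\epsilon \ox \epsilon \ox 1$ to (ii) gives (iii).

Assume (iii). Let $\Lambda:P \to A \ox A \ox P$ be the coaction of $P_l$ with
$\epsilon$ applied to its first factor. The morphism
$\iota\theta = (\epsilon \ox 1 \ox 1)j_l$ is colinear for $\Lambda$, and
therefore $\delta_l\theta = (1 \ox 1 \ox \theta)\Lambda$. Consequently
\[
    \kappa\theta = (1 \ox 1 \ox \mu\theta)\Lambda
    = (1 \ox 1 \ox \nu)(1 \ox 1 \ox p_1)\Lambda.
\]
Now $p_1 = (1 \ox \epsilon \ox \epsilon)j_l$ and $j_l$ is colinear, so
\[
    (1 \ox 1 \ox p_1)\Lambda
    = (\epsilon \ox 1 \ox 1 \ox 1 \ox \epsilon \ox \epsilon)
      \delta_{A^{\ox 3}}\,j_l
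    = c_{A,A \ox A}\,j_l.
\]
This proves (ii).
\end{proof}

%=========================================================================%
\subsection{A quantum groupoid is Hopf and has a dualizing section}
\label{sec-forward}
%=========================================================================%

Let $(\upsilon,\nu,\theta)$ be a quantum groupoid structure. From
Lemma~\ref{lem-theta}(iii), and from (ii) composed with
$1 \ox \epsilon \ox 1$, we have
\[
    \beta_2 = (1 \ox \nu^{-1})\iota\theta \qquad \text{and} \qquad
    \beta_1\theta = c(\nu \ox 1)\iota.
\]
As $\theta$ is invertible, Lemma~\ref{lem-transport} shows that $\mathbf{A}$
is Hopf.

Put $\sigma = \nu\eta$. Then $s\sigma = t\eta = 1$ and
$t\sigma = \upsilon s\eta = \upsilon$. By (B6),
\[
    \delta\sigma = (\nu \ox \nu)c(\eta t \ox 1)\delta\eta
    = (1 \ox \sigma)(\nu \ox t)c\delta\eta.
\]
So $\sigma$ is a dualizing section.

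By Lemmas~\ref{lem-ids} and~\ref{lem-theta}(iii), the morphism
$b = \theta v:A \to P$ satisfies
\begin{equation}\label{e4}
    \iota b = (1 \ox \nu)\delta \qquad \text{and} \qquad \mu b = \sigma s.
\end{equation}
Lemma~\ref{lem-cancel} now shows that $\sigma$ determines $\nu$. It then also
determines $\upsilon = t\sigma$ and, by Lemma~\ref{lem-theta}(iii), $\theta$.
Thus the map in Theorem~\ref{thm-main} is injective.

%=========================================================================%
\subsection{A dualizing section yields a quantum groupoid}
%=========================================================================%

Let $\mathbf{A}$ be Hopf and let $\sigma$ be a dualizing section. Write $D$ for
the object $C$ equipped with $\lambda_D = (1 \ox s)\delta\sigma$. Since
$(1 \ox \sigma)\lambda_D = \delta\sigma$ and $\sigma$ is split monic, $D$ is a
left $A$-comodule and $\sigma:D \to A$ is colinear. Hence
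$s\sigma:D \to C^\circ$ and $t\sigma:D \to C$ are isomorphisms of left
comodules over $C^\circ$ and $C$ respectively. Both commute with $\epsilon$.

We first construct $\nu$. Form the left $A \ox A$-comodule $B = P \ox_A D$,
with inclusion $i:B \to P \ox D$. In $\Set$ it consists of the pairs whose
composite lies in the image of $\sigma$. The morphism
$b_0 = (1 \ox \epsilon)i:B \to P$ is $A \ox A$-colinear. The isomorphisms
$\beta_1$ and $s\sigma$ give
\[
    B \cong (A \ox_{C^\circ} A) \ox_A D \cong A \ox_{C^\circ} D \cong A,
\]
and this composite is
$(1 \ox \epsilon \ox \epsilon)(\beta_1 \ox 1)i = p_1 b_0$. In the same way,
$\beta_2$ and $t\sigma$ show that $p_2 b_0$ is invertible. Put
\[
    b = b_0(p_1 b_0)^{-1}, \qquad \nu = p_2 b, \qquad \upsilon = t\sigma.
\]
By Lemma~\ref{lem-graph} with $j = \iota b_0$, the morphism
$\nu:A^\circ \to A$ is a comonoid isomorphism and
$\iota b = (1 \ox \nu)\delta$.

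Applying $\epsilon_P \ox 1 \ox \epsilon$ to
$(\delta_r \ox 1)i = (1 \ox \lambda_D)i$ shows that $\mu b_0$ factors through
$\sigma$. So $\mu b = \sigma s\mu b = \sigma s p_1 b = \sigma s$,
and~\eqref{e4} holds. From~\eqref{e1} we obtain (G1) and (G2):
\[
    s\nu = sp_2 b = tp_1 b = t, \qquad
    t\nu = tp_2 b = t\mu b = \upsilon s.
\]
Both $t\nu:A^\circ \to C$ and the split epimorphism
$s:A^\circ \to C^{\circ\circ}$ are comonoid morphisms. Therefore
$\upsilon:C^{\circ\circ} \to C$ is a comonoid isomorphism.

By Lemma~\ref{lem-transport} and the invertibility of $\beta_2$, there is an
isomorphism $\theta:P \to P$ with $\iota\theta = (1 \ox \nu)\beta_2$. It
remains to prove that $\mu\theta = \nu p_1$. In $\Set$ this reads
$y\,\nu(xy) = \nu(x)$, and it follows by multiplying on the left by $x$ and
cancelling. We imitate that argument. By~\eqref{e2},
\[
    (1 \ox \iota)(1 \ox \theta)\lambda_1 = (1 \ox 1 \ox \nu\mu)\delta_l
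    = (\iota \ox 1)(1 \ox \nu)\delta_r,
\]
so this morphism factors through $A \ox_C A \ox_C A$. Associativity in (B1)
then provides $g,h:P \to P$ with
\[
    \iota g = (1 \ox \mu\theta)\lambda_1, \qquad
    \iota h = (\mu \ox \nu)\delta_r, \qquad \mu g = \mu h.
\]
By (B3) and~\eqref{e4}, $\iota h = (1 \ox \nu)\delta\mu = \iota b\mu$. Hence
\[
    \mu g = \mu b\mu = \sigma s\mu = \sigma s p_1 = \mu b p_1.
\]
Moreover $\iota b p_1 = (1 \ox \nu)\delta p_1 = (1 \ox \nu p_1)\lambda_1$.
Lemma~\ref{lem-cancel}, applied to $(P,\lambda_1)$, gives
$\mu\theta = \nu p_1$.

By Lemma~\ref{lem-theta}, $(\upsilon,\nu,\theta)$ is a quantum groupoid
structure. The morphism $b$ is determined by $\nu$, so \S\ref{sec-forward}
gives $\nu\eta s = \mu b = \sigma s$, whence $\nu\eta = \sigma$.
Theorem~\ref{thm-main} is proved. \qed

%=========================================================================%
\section{Frobenius objects-of-objects}\label{sec-frob}
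%=========================================================================%

In this section the comonoid $C$ has a dual $C^*$, with evaluation
$e:C^* \ox C \to I$ and coevaluation $n:I \to C \ox C^*$.

\begin{definition}
We call $C$ \emph{twisted Frobenius} if there is a morphism $u:L \to C$ in $\V$
for which both
\begin{equation}\label{e5}
    (e \ox 1)(1 \ox \delta u), \quad (e \ox 1)(1 \ox c\delta u)
    \ :\ C^* \ox L \to C
\end{equation}
are invertible.
\end{definition}

Any Frobenius monoid is an example, with $u:I \to C$ its unit. Indeed,
$\delta u$ is the coevaluation of a self-duality of $C$, hence so is
$c\delta u$, and the morphisms~\eqref{e5} are the comparisons between two
duals of $C$. The exterior algebra on one generator in super vector spaces is
an example for which $L$ must be the odd line.

\begin{theorem}\label{thm-frob}
For a comonoid $C$ with a dual, the following are equivalent:
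\begin{enumerate}[{\upshape (i)}]
\item $C$ is twisted Frobenius;
\item every quantum category over $C$ has a dualizing section;
\item every Hopf quantum category over $C$ is a quantum groupoid.
\end{enumerate}
In particular, a quantum category over any Frobenius monoid is a quantum
groupoid if and only if it is Hopf.
\end{theorem}

Theorem~\ref{thm-main} shows that (ii) implies (iii). We prove the other two
implications in turn.

%=========================================================================%
\subsection{Construction of a dualizing section}\label{sec-construct}
%=========================================================================%

Assume (i) and let $\mathbf{A}$ be a quantum category over $C$. By (B6),
\[
    \rho = (s \ox 1)\delta\eta = (t \ox 1)\delta\eta
\]
is a right $A$-coaction on $C$. As $s$ and $t$ are comonoid morphisms,
$(1 \ox t)\rho = \delta$ and $(1 \ox s)\rho = c\delta$. Define
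\[
    \sigma_u = (e \ox 1)(1 \ox \rho u):C^* \ox L \to A.
\]
Then $t\sigma_u$ and $s\sigma_u$ are the invertible morphisms~\eqref{e5}. Let
$\rho^*:C^* \to A \ox C^*$ be the mate of $\rho$, so that
$(1 \ox e)(\rho^* \ox 1) = (e \ox 1)(1 \ox \rho)$. Coassociativity gives
\[
    \delta\sigma_u = (e \ox 1 \ox 1)(1 \ox \rho \ox 1)(1 \ox \rho u)
    = (1 \ox \sigma_u)(\rho^* \ox 1).
\]
Thus $\sigma = \sigma_u(s\sigma_u)^{-1}$ is a dualizing section, which proves
(ii).

%=========================================================================%
\subsection{The coendomorphism example}
%=========================================================================%

That (iii) implies (i) follows from Theorem~\ref{thm-main} and the two
propositions below. Let $E = C^* \ox C$ and put $\rho = n \ox 1:C \to C \ox E$.
Then $E$ is a comonoid with comultiplication $1 \ox \rho$ and counit $e$.
Define
\[
    t = (e \ox 1)(1 \ox \delta), \qquad s = (e \ox 1)(1 \ox c\delta).
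\]

\begin{proposition}\label{prop-E}
These data extend to a Hopf quantum category $\mathbf{E}$ over $C$.
\end{proposition}

\begin{proof}
The morphisms $(1 \ox t)\rho = \delta$ and $(1 \ox s)\rho = c\delta$ are right
coactions of $C$ and $C^\circ$, so $t:E \to C$ and $s:E \to C^\circ$ are
comonoid morphisms. Both $(t \ox s)\delta_E$ and $c(s \ox t)\delta_E$ equal
$(e \ox 1 \ox 1)\big(1 \ox c_{C,C \ox C}(1 \ox \delta)\delta\big)$. The
$C$-coactions on $E$ are
\[
    \gamma_l = (\cb \ox 1)(1 \ox \delta), \qquad \gamma_r = 1 \ox \delta.
\]

The same formulas make $X \ox C$ a bicomodule for every object $X$. The functor
$X \mapsto X \ox C$ is strong monoidal, the cotensor product being exhibited by
\[
    \iota = (1 \ox \cb_{Y,C} \ox 1)(1 \ox 1 \ox \delta):
    X \ox Y \ox C \to X \ox C \ox Y \ox C.
\]
In particular $P = C^* \ox C^* \ox C$. Morphisms $X \to C^*$ correspond to
morphisms $\phi:X \ox C \to I$. These have a natural associative product
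$(\phi \ox \psi)\iota$, with unit $\epsilon$. So $C^*$ is a monoid whose
multiplication $m$ and unit $\epsilon^*$ satisfy
\[
    e(m \ox 1) = (e \ox e)\iota, \qquad e(\epsilon^* \ox 1) = \epsilon.
\]
Put $\mu = m \ox 1$ and $\eta = \epsilon^* \ox 1$. Then (B1), (B4), and (B5)
hold. So does (B6), because $\delta_E\eta = (\eta \ox 1)\rho$ and
$s\eta = t\eta = 1$.

Next let $w = 1 \ox c_{C,C^*} \ox 1$, so that $w\iota = 1 \ox 1 \ox \delta$.
Naturality of the braiding gives
\[
    (1_{E \ox E} \ox w)\delta_{E \ox E} = (\lambda \ox 1_{C \ox C})w,
    \quad \text{where} \quad
    \lambda = (1_E \ox c_{C^*,E} \ox 1)(1 \ox n \ox 1 \ox n).
\]
Composing with $\iota$, we find that $\delta_l = \lambda \ox 1_C$. Hence
$(\iota \ox 1)(1 \ox 1 \ox \rho)$ is left $E \ox E$-colinear. Its composite
with $e \ox e \ox 1$ is $(e \ox 1)(m \ox \rho) = \mu$, so
\[
    (\iota \ox 1)(1 \ox 1 \ox \rho) = (1 \ox 1 \ox \mu)\delta_l.
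\]
Since $tp_1 = sp_2$, this gives (B2), with $\delta_r = 1 \ox 1 \ox \rho$. Both
sides of (B3) then equal $m \ox \rho$.

Finally, $E$ is cofree on $C^*$ as a right comodule over either $C^\circ$ or
$C$. So $1 \ox \epsilon \ox 1_E$ identifies each of $K_s$ and $K_t$ with
$C^* \ox E$. We have
\[
    (1 \ox \epsilon)p_1 = 1 \ox e, \qquad
    (1 \ox \epsilon)p_2 = (e \ox 1)(1 \ox \cb_{C^*,C})
    = (1 \ox e)(c_{C^*,C^*} \ox 1).
\]
Under these identifications $\beta_1$ is therefore the identity of
$C^* \ox C^* \ox C$, and $\beta_2$ is $c_{C^*,C^*} \ox 1$.
\end{proof}

\begin{proposition}\label{prop-Esec}
If $\mathbf{E}$ has a dualizing section, then $C$ is twisted Frobenius.
\end{proposition}

\begin{proof}
Let $\sigma$ be one, and let $(D,\lambda_D)$ be the associated left
$E$-comodule. Put $L = C \ox_E D$, with inclusion $i:L \to C \ox D$, and put
$u = (1 \ox \epsilon)i$. Since
$D \cong E \ox_E D \cong C^* \ox L$, there is an isomorphism
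$\phi:D \to C^* \ox L$ with $\lambda_D = (1 \ox i)\phi$. Then
$\sigma = (1 \ox \epsilon)\lambda_D = (1 \ox u)\phi$. So $t(1 \ox u)$ and
$s(1 \ox u)$ are invertible, and these are the morphisms~\eqref{e5}.
\end{proof}

%=========================================================================%
\section{Weak bimonoids which are quantum groupoids}\label{sec-weak}
%=========================================================================%

Here $\V$ is any braided monoidal category, and $\Q\V$ is its completion under
idempotents. A \emph{weak bimonoid} is a monoid $(A,\mu,u)$ and comonoid
$(A,\delta,\epsilon)$ with $\delta\mu = (\mu \ox \mu)\delta_{A \ox A}$ and
\begin{align*}
    \epsilon\mu(\mu \ox 1)
    &= (\epsilon\mu \ox \epsilon\mu)(1 \ox \delta \ox 1)
    = (\epsilon\mu \ox \epsilon\mu)(1 \ox \cb\delta \ox 1), \\
    (\delta \ox 1)\delta u
    &= (1 \ox \mu \ox 1)(\delta u \ox \delta u)
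    = (1 \ox \mu\cb \ox 1)(\delta u \ox \delta u).
\end{align*}
Write $f * g = \mu(f \ox g)\delta$, and define endomorphisms of $A$ by
\begin{gather*}
    s = (1 \ox \epsilon\mu)(\delta u \ox 1), \qquad
    t = (1 \ox \epsilon\mu)(c \ox 1)(1 \ox \delta u), \\
    r = (\epsilon\mu \ox 1)(1 \ox c)(\delta u \ox 1).
\end{gather*}
An \emph{antipode} is a morphism $\nu$ with $\nu * 1 = t$, $1 * \nu = r$, and
$\nu * 1 * \nu = \nu$.

We need the following facts from~\cite[Prop.~2.3, \S4.2, \S7.1]{PS}. The
object $C = (A,t)$ is a separable Frobenius monoid with unit $u$. With
$\eta = t$, the data $(A,C,s,t,\mu,\eta)$ form a quantum category $\mathbf{A}$
in $\Q\V$. Its equalizer $P$ is absolute and splits the idempotent
\begin{equation}\label{e6}
    (1 \ox \epsilon\mu \ox 1)(\delta \ox \cb\delta)
    = (1 \ox \mu)(1 \ox t \ox 1)(\delta \ox 1).
\end{equation}
The equality here comes from identities (4) and (2) of~\cite{PS}. Identities
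(2), (6), (8), and (12) there, their rotations, and the separability of $C$
give
\begin{equation}\label{e7}
    (1 \ox r)\delta u = \delta u, \quad 1 * t = 1 = r * 1, \quad ts = s,
    \quad rs = r, \quad t * t = t.
\end{equation}

\begin{theorem}\label{thm-weak}
The quantum category of a weak bimonoid is a quantum groupoid if and only if
the weak bimonoid has an invertible antipode.
\end{theorem}

\begin{proof}
Sufficiency is~\cite[Thm.~7.1]{PS}. For necessity we may take $\V$ small and
embed $\Q\V$ fully in $[\V,\Set]^\op$, with the convolution tensor product.
This affects neither condition, since $P$ is an absolute equalizer, and it puts
us in the setting of \S\ref{sec-qc}.

Suppose that $\mathbf{A}$ is a quantum groupoid. By Theorem~\ref{thm-main} it
is Hopf. We discard the given structure and use the one attached to the
dualizing section $\sigma$ of \S\ref{sec-construct}. As
$\rho u = (t \ox 1)\delta u$, the identities~\eqref{e7} give
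$r\sigma = \sigma$, and so
\[
    \sigma s = r\sigma s = rs\sigma s = rs = r.
\]
By~\eqref{e4} there is therefore an invertible $\nu$ such that
$(1 \ox \nu)\delta$ factors through $P$ and $1 * \nu = r$.

By~\eqref{e6}, a morphism $(1 \ox f)\delta$ factors through $P$ exactly when
$t * f = f$. This holds for $f = \nu$, hence for $f = \nu * 1$, and it holds
for $f = t$. Since
\[
    1 * (\nu * 1) = r * 1 = 1 = 1 * t,
\]
Lemma~\ref{lem-cancel} gives $\nu * 1 = t$. Finally,
$\nu * 1 * \nu = t * \nu = \nu$.
\end{proof}

%=========================================================================%
\section{Hopf algebroids over Gorenstein algebras have antipodes}
\label{sec-gor}
%=========================================================================%

We now turn to objects-of-objects without duals. Let $k$ be a field and let
$\V = \Vect_k^\op$. From here on all maps are composed in $\Vect_k$.

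%=========================================================================%
\subsection{Bialgebroids}
%=========================================================================%

A quantum category in $\V$ is a left bialgebroid $H = A^\op$ over the algebra
$R = C$. It has algebra maps $s:R \to H$ and $t:R^\op \to H$ with commuting
images. The object $P$ is the quotient $H \ox_R H$ of $H \ox H$ by the
relations $t(a)x \ox y = x \ox s(a)y$. The morphism $\mu$ is a comultiplication
$h \mapsto h_1 \ox h_2$, and $\eta$ is a counit $\pi_L:H \to R$. We shall use
the standard identities $\pi_L(1) = 1$ and
\begin{equation}\label{e8}
\begin{gathered}
    \pi_L(s(a)t(b)h) = a\,\pi_L(h)\,b, \qquad
    \pi_L(hh') = \pi_L\big(h\,s(\pi_L(h'))\big), \\
    h\,s(a) = s\big(\pi_L(h_1 s(a))\big)h_2.
\end{gathered}
\end{equation}
The Galois morphisms are induced by $x \ox y \mapsto y_1 x \ox y_2$ and
$x \ox y \mapsto y_1 \ox y_2 x$. When both are bijective we call $H$ a
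\emph{Hopf algebroid}.

We say that $H$ \emph{has an antipode} if it is a quantum groupoid.
By~\cite[Thm.~4.7]{BS} this is the usual notion: $S = \nu^{-1}$ is an
anti-automorphism of $H$ with $St = s$ and
\[
    S(h_1)_1 h_2 \ox S(h_1)_2 = 1 \ox S(h), \quad
    S^{-1}(h_2)_1 \ox S^{-1}(h_2)_2 h_1 = S^{-1}(h) \ox 1.
\]
A dualizing section is a linear map $\pi_R:H \to R$ such that
\begin{equation}\label{e9}
    \pi_R s = 1, \qquad \pi_R t \text{ is bijective}, \qquad
    \pi_R(hh') = \pi_R\big(s(\pi_R(h))\,h'\big).
\end{equation}

Let $F = R \ox R$ with the outer bimodule structure, and let
$R^e = R \ox R^\op$. Write $\ell_a$ and $\varrho_a$ for left and right
multiplication by $a$ on $R$.

\begin{definition}
We call $R$ \emph{noetherian rigid Gorenstein} if
\begin{enumerate}[{\upshape (a)}]
\item $R$ is noetherian and of finite injective dimension on both sides;
\item $R$ has a resolution, possibly infinite, by finitely generated
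projective bimodules;
\item $\Ext^i_{R^e}(R,F)$ vanishes outside a single degree $d$, and for some
$\alpha \in \Ext^d_{R^e}(R,F)$ both $a \mapsto (\varrho_a \ox 1)\alpha$ and
$a \mapsto (1 \ox \ell_a)\alpha$ are bijections $R \to \Ext^d_{R^e}(R,F)$.
\end{enumerate}
\end{definition}

This is the notion of Brown and Zhang~\cite{BZ} with the finiteness condition
(b) added, which is automatic when $R^e$ is noetherian. Condition (c) says that
$\Ext^d_{R^e}(R,F)$ is $R$ twisted by an automorphism. When the resolution in
(b) can be taken finite, $R$ is called twisted Calabi--Yau. Polynomial
algebras and enveloping algebras of finite-dimensional Lie algebras are
examples.

\begin{theorem}\label{thm-gor}
Every Hopf algebroid over a noetherian rigid Gorenstein algebra has an
antipode.
\end{theorem}

We shall produce $\pi_R$ by transposing $\pi_L$.

%=========================================================================%
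\subsection{Transposition}
%=========================================================================%

Let $\D$ be the derived category of $R$-bimodules. We write $\cdot$ for the
derived tensor product over $R$, and keep $\ox$ for the tensor product over
$k$. Thus $Q \cdot F = Q \ox R$ and $F \cdot Q = R \ox Q$. Regard $\alpha$ as
a morphism $R \to F[d]$ in $\D$.

Let $Q \in \D$ have cohomology in degrees $\leq 0$. A left linear map
$f:H^0Q \to R$ is the same as a morphism $Q \to R$ in the derived category of
left modules. The like holds for a right linear map $g:H^0Q \to R$. So we may
define morphisms $Q \to F[d]$ in $\D$ by
\[
    \Phi(f) = (f \ox 1)(Q \cdot \alpha), \qquad
    \Psi(g) = (1 \ox g)(\alpha \cdot Q).
\]
Both constructions are natural in $Q$. The next lemma is a variant of the
duality formulas for rigid dualizing complexes, which go back to~\cite{V}.

\begin{lemma}\label{lem-psi}
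If each $H^iQ$ is finitely generated as a right module, then $\Psi$ is a
bijection from the right linear maps $H^0Q \to R$ to $\Hom_\D(Q,F[d])$.
\end{lemma}

\begin{proof}
Choose a resolution $X_\bullet \to R$ as in (b), and a cocycle $X_d \to F$
representing $\alpha$. For an element $y$ of a right module $Y$, let
$\hat{y}:R \to Y$ be $a \mapsto ya$. Then $y \mapsto (1 \ox \hat{y})\alpha$
defines a natural chain map
\begin{equation}\label{e10}
    Y[-d] \longrightarrow \Hom_{R^e}(X_\bullet,R \ox Y),
\end{equation}
which extends to bounded below complexes $Y$ by totalization. We claim that it
is always a quasi-isomorphism.

Both sides preserve quasi-isomorphisms of bounded below complexes, and the
claim holds for such a complex if it holds for each of its terms. By (c) it
holds for $R$. Hence it holds for bounded below complexes of finitely
generated projectives. By (a), every finitely generated module $Y$ is
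quasi-isomorphic to such a complex: we have $Y \cong \RHom(\RHom(Y,R),R)$, and
$\RHom(Y,R)$ has a bounded above resolution by finitely generated projectives.
Both sides of~\eqref{e10} preserve filtered colimits of modules, by (b). So
the claim holds for all modules, and then for all bounded below complexes.

Now let $Y = \RHom_{R^\op}(Q,R)$, viewed as a complex of right modules through
the left action on $Q$. As a complex of right modules, $Q$ has a bounded above
resolution by finitely generated projectives. So the canonical morphism
$R \ox Y \to \RHom_{R^\op}(Q,F)$ is invertible. By the claim and adjunction,
\[
    H^0Y \cong \Hom_\D(R,R \ox Y[d]) \cong \Hom_\D(Q,F[d]).
\]
The first bijection sends $g$ to $(1 \ox \hat{g})\alpha$, and the second sends
this to $(1 \ox g)(\alpha \cdot Q)$.
\end{proof}

Transposition is compatible with tensor products.

\begin{lemma}\label{lem-mult}
Suppose that $\Phi(f) = \Psi(g)$ on $Q$ and $\Phi(f') = \Psi(g')$ on $Q'$.
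Then on $Q \cdot Q'$ we have
$\Phi\big(f(Q \cdot f')\big) = \Psi\big(g'(g \cdot Q')\big)$.
\end{lemma}

\begin{proof}
Using $Q \cdot F \cdot Q' = Q \ox Q'$, we calculate
\begin{align*}
    \Phi\big(f(Q \cdot f')\big)
    &= (f \ox 1)\big(Q \cdot \Phi(f')\big)
     = (f \ox 1)\big(Q \cdot \Psi(g')\big) \\
    &= (f \ox g')(Q \cdot \alpha \cdot Q') \\
    &= (1 \ox g')\big(\Phi(f) \cdot Q'\big)
     = (1 \ox g')\big(\Psi(g) \cdot Q'\big)
     = \Psi\big(g'(g \cdot Q')\big). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gor}]
Make $H$ an $R$-bimodule by multiplying by $s(R)$ on both sides. Then $\pi_L$
is left linear. Call a sub-bimodule \emph{finite} if it is finitely generated
as a right module.

We first show that $H$ is the directed union of its finite sub-bimodules. Let
$h \in H$. The Hopf condition provides finitely many $x^i,y^i \in H$ with
$\sum_i y^i_1 x^i \ox y^i_2 = 1 \ox h$ in $H \ox_R H$. For $a \in R$, apply
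the map $x \ox y \mapsto s(\pi_L(x\,s(a)))\,y$, which is well defined
by~\eqref{e8}. Using~\eqref{e8} again, we get
\[
    s(a)h = \sum_i y^i\,s\big(\pi_L(x^i s(a))\big).
\]
So the sub-bimodule generated by $h$ lies in $\sum_i y^i s(R)$. It is finite
because $R$ is noetherian.

By Lemma~\ref{lem-psi}, each finite $Q$ carries a unique right linear map
$g_Q:Q \to R$ with $\Psi(g_Q) = \Phi(\pi_L|_Q)$. By naturality and uniqueness
these are compatible with inclusions. They therefore define a right linear map
$\pi_R:H \to R$, and we check~\eqref{e9}.

Fix $a \in R$. The map $b \mapsto s(b)t(a)$ is a bimodule map $R \to H$ whose
composite with $\pi_L$ is $\varrho_a$. Its composite with $\pi_R$ is
$\ell_{a'}$, where $a' = \pi_R(t(a))$. Naturality gives
\[
    (\varrho_a \ox 1)\alpha = (1 \ox \ell_{a'})\alpha.
\]
By (c), $\pi_R t$ is bijective and $\pi_R(1) = 1$. Right linearity then gives
$\pi_R s = 1$.

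Let $Q$ and $Q'$ be finite. The cohomology modules of $Q \cdot Q'$ are finitely
generated on the right, as one sees by resolving $Q$ by finitely generated
projective right modules. In particular the product $QQ' \subseteq H$ is
finite. Let $p:Q \cdot Q' \to QQ'$ be induced by multiplication, and let $f$
and $f'$ be the restrictions of $\pi_L$ to $Q$ and $Q'$. By~\eqref{e8},
$\pi_L p = f(Q \cdot f')$. Naturality and Lemma~\ref{lem-mult} give
\[
    \Psi(\pi_R p) = \Phi(\pi_L p) = \Psi\big(g_{Q'}(g_Q \cdot Q')\big).
\]
By Lemma~\ref{lem-psi} we may cancel $\Psi$. This is the last equation
of~\eqref{e9} for $h \in Q$ and $h' \in Q'$.

Thus $\pi_R$ is a dualizing section, and Theorem~\ref{thm-main} applies.
\end{proof}

%=========================================================================%
\subsection{The Gorenstein condition is necessary}
%=========================================================================%

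\begin{theorem}\label{thm-sharp}
Suppose that $R$ is finitely generated and projective as a module over a
central polynomial subalgebra $Z = k[z_1,\dots,z_d]$, where $d \geq 0$. The
following are equivalent:
\begin{enumerate}[{\upshape (i)}]
\item every Hopf algebroid over $R$ has an antipode;
\item $R$ is a Frobenius $Z$-algebra;
\item $R$ is noetherian rigid Gorenstein.
\end{enumerate}
\end{theorem}

The Hopf algebroids in (i) are only required to be $k$-linear.

\begin{proof}
Assume (i). Proposition~\ref{prop-E}, in the opposite of the category of
$Z$-modules, gives a Hopf algebroid $H = \End_Z(R)$ with ground ring $Z$. On
$Z$, both $s$ and $t$ are the structure map of the $Z$-algebra $H$. So the
tensor products over $R$ are the same for the ground rings $Z$ and $k$, and $H$
is also a Hopf algebroid with ground field $k$. By Theorem~\ref{thm-main} it
has a map $\pi_R$ as in~\eqref{e9}. This map is $Z$-linear, since
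$\pi_R(h\,s(z)) = \pi_R(h)z$.

Proposition~\ref{prop-Esec} now gives a $Z$-linear map $u:R \to L$ such that
the form $u(ab)$ induces, in each variable, a bijection
$R \to \Hom_Z(R,Z) \ox_Z L$. As $\Hom_Z(R,Z)$ is a projective generator of the
same finite rank as $R$, the module $L$ is finitely generated and projective
of rank one. Hence $L \cong Z$, which proves (ii).

Assume (ii), with Frobenius form $u$. On either side
$\Ext^i_R(M,R) \cong \Ext^i_Z(M,Z)$, so (a) holds. The algebra $R^e$ is finite
over $Z \ox Z$ and hence noetherian, so (b) holds. It is also Frobenius over
$Z \ox Z$, with form $u \ox u$. Therefore
\[
    \Ext^i_{R^e}(R,F) \cong \Ext^i_{Z \ox Z}(R,Z \ox Z)
\]
as bimodules, after twisting each side by a Nakayama automorphism. Since $R$
is projective over the diagonal $Z$, the Koszul complex shows that this is
$\Hom_Z(R,Z)$ for $i = d$ and zero otherwise. The element $u$ generates
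$\Hom_Z(R,Z)$ freely on each side, so (c) holds. This proves (iii).

Theorem~\ref{thm-gor} shows that (iii) implies (i).
\end{proof}

\begin{corollary}
All Hopf algebroids over a finite-dimensional algebra have antipodes if and
only if the algebra is Frobenius. All Hopf algebroids over the coordinate ring
of a connected affine Cohen--Macaulay $k$-scheme of finite type have antipodes
if and only if its dualizing sheaf is trivial.
\end{corollary}

\begin{proof}
The first statement is the case $d = 0$. For the second, the coordinate ring
$R$ is projective over a Noether normalization $Z$, and $\Hom_Z(R,Z)$ is the
module of sections of the dualizing sheaf.
\end{proof}

For instance, take $R = k[x,y]/(x^2,xy,y^2)$, the base algebra of~\cite{KR}.
Then $\End_k(R)$ is a Hopf algebroid of dimension nine with no antipode.

%=========================================================================%
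\appendix
%=========================================================================%

%=========================================================================%
\section{Proofs of the braiding identities}\label{sec-app}
%=========================================================================%

\begin{proof}[Proof of Lemma~\ref{lem-ids}]
Since $t\mu = tp_2$, we have
\[
    (s \ox s \ox t)\kappa
    = (s \ox s \ox \epsilon \ox t)\delta_{A \ox A}\,\iota
    = \big(s \ox (s \ox t)\delta\big)\iota.
\]
This is $\varsigma$, because
$(1 \ox t)\gamma_l = \cb(t \ox s)\delta = (s \ox t)\delta$. Next,
$p_1 v = (\eta \ox \epsilon)\gamma_l = \eta s$. Lastly, by~\eqref{e2},
\begin{align*}
    (1 \ox \iota)\lambda_2 v
    &= (c \ox 1)(\eta \ox \delta)\,\cb_{A,C}(1 \ox s)\delta \\
    &= (1 \ox \eta \ox 1)(c_{C,A} \ox 1)\,\cb_{A \ox A,C}(\delta \ox s)\delta \\
    &= (1 \ox \eta \ox 1)(1 \ox \cb_{A,C})(\delta \ox s)\delta \\
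    &= (1 \ox \iota v)\delta.
\end{align*}
So $\lambda_2 v = (1 \ox v)\delta$, and
$\beta_2 v = (1 \ox \mu v)\delta = \delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-transport}]
From $\delta\nu = (\nu \ox \nu)c\delta$ and $s\nu = t$ we obtain
\[
    \gamma_l\nu = (t \ox \nu)\delta \qquad \text{and} \qquad
    (s \ox 1)\delta\nu = c_{A,C}(\nu \ox 1)\gamma_r.
\]
By the first equation, $1 \ox \nu$ and $1 \ox 1 \ox \nu$ form an isomorphism
from the pair~\eqref{e3} for $f = t$ to the pair defining $P$. This proves the
first claim.

The second equation and $(1 \ox s)\delta = c_{C,A}\gamma_l$ give
\begin{align*}
    \big((1 \ox s)\delta \ox 1\big)\,c(\nu \ox 1)
    &= c_{A,A \ox C}(1 \ox c_{C,A})(\nu \ox 1 \ox 1)(1 \ox \gamma_l), \\
    \big(1 \ox (s \ox 1)\delta\big)\,c(\nu \ox 1)
    &= c_{C \ox A,A}(c_{A,C} \ox 1)(\nu \ox 1 \ox 1)(\gamma_r \ox 1).
\end{align*}
The braids $c_{A,A \ox C}(1 \ox c_{C,A})$ and $c_{C \ox A,A}(c_{A,C} \ox 1)$
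agree by the Yang--Baxter equation. So $c(\nu \ox 1)$ is part of an isomorphism
from the pair defining $P$ to the pair~\eqref{e3} for $f = s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-graph}]
We may assume that $M = A$ and $q = 1$. If $\lambda$ is the coaction,
colinearity reads
\begin{equation}\label{e11}
    (1 \ox 1 \ox j)\lambda = (1 \ox c \ox 1)(\delta \ox \delta)j.
\end{equation}
Applying $\epsilon$ to the last factor gives
$\lambda = (1 \ox c)(\delta \ox 1)j$. Hence
\[
    (1 \ox \epsilon \ox 1)\lambda = \delta \qquad \text{and} \qquad
    (\epsilon \ox 1 \ox 1)\lambda = cj.
\]
Applying $1 \ox \epsilon \ox \epsilon \ox 1$ to~\eqref{e11} now gives
$(1 \ox f)\delta = j$. Applying $\epsilon \ox 1 \ox \epsilon \ox 1$ gives
$\delta f = (1 \ox f)cj = (f \ox f)c\delta$. Finally,
$\epsilon f = \epsilon q = \epsilon$.
\end{proof}

%=========================================================================%
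\end{document}
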